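# Arbitrary Equations of State for Dark Energy and Limitations from Acoustic Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider at once all dark energy equations of state above a given lower limit, with free spatial curvature. We find necessary and sufficient conditions on the distances that such models produce. For non-phantom dark energy we derive inequalities that bound $\chi^2$ over the whole class. With DESI DR2 baryon acoustic oscillations, the 2026 Lyman-$\alpha$ measurement and compressed cosmic microwave background data, no non-phantom equation of state improves on $\Lambda$CDM by more than $1.4$ in $\chi^2$. This holds both in flat space and with curvature free in both models, and the gain is below the Akaike penalty for one parameter. We also prove that non-flat $\Lambda$CDM has the largest Hubble constant and the smallest low-redshift distances among non-phantom models of any curvature that share three measured quantities with it. The resulting upper limit on $H_0$ is $68.7\pm0.4$ km s$^{-1}$ Mpc$^{-1}$.

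## I. Introduction

About 70% of the present energy density of the Universe is attributed to dark energy. The $\Lambda$CDM model identifies it with a cosmological constant and accounts for most observations [1], but it meets two difficulties.

First, the local value of the Hubble constant, $H_0=73.50\pm0.81$ km s$^{-1}$ Mpc$^{-1}$ [2], is far above the value inferred from the cosmic microwave background (CMB). Second, baryon acoustic oscillations (BAO) measured by DESI, combined with the CMB, prefer an evolving equation of state (EoS) at $2.7\sigma$ [3,4].

The usual response is to choose a formula for $w=p_x/\rho_x$ and fit it. Sharov and Myachin [5] did this, with free curvature, for the family

$$w=w_0+w_1\frac{1-a^\beta}{\beta}\,a^\gamma, \tag{1}$$

which contains the $w$CDM, Chevallier–Polarski–Linder [6] and Barboza–Alcaniz–Zhu–Silva [7] models. They found the lowest $\chi^2$ at $\beta=2$, $\gamma=0$, and little change in $H_0$. All their tabulated best fits are non-phantom, that is, $\rho_x+p_x\ge0$. A fit of this kind leaves open whether another formula would do much better.

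Some results do not depend on a formula. Sen and Scherrer [8] bounded $H(z)$ with the weak energy condition. The closest work to ours is by Lewis and Chamberlain [9]. They derived necessary inequalities for BAO distances of non-phantom models, including $H_0\le H_0^{\Lambda\mathrm{CDM}}$, at fixed matter density, CMB acoustic scale and curvature. They also observed that DESI deviates from $\Lambda$CDM mainly in forbidden directions.

Weiner [10] traced the BAO–CMB discrepancy to the distance accumulated in the matter era, which is sensitive to curvature [11]. Numerical studies show that quintessence tends to lower $H_0$ [12], and that late-time solutions of the $H_0$ tension are strongly restricted [13].

In this paper we go further in three respects:

1. We give conditions on distances that are sufficient as well as necessary, and show that they define a convex set.
2. We bound $\chi^2$ from below over all non-phantom EoS, all matter densities and all curvatures. To our knowledge no such bound was known.
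3. We obtain a sharp upper limit on $H_0$ without fixing the curvature. The inequality of Ref. [9] does not give one, since its right-hand side grows rapidly with $\Omega_k$.

We borrow two ideas: bounding an infinite-dimensional fit by duality [14], and the exact degeneracy between curvature and dark energy in the distance–redshift relation [15]. All numbers are published values or hand evaluations of the formulas below. No numerical sampling is involved.

Section II lists the data and Section III defines the models. Section IV contains the three theorems with their proofs, and Section V discusses their scope.

## II. Observational Data

We measure distances in units of the sound horizon $r_d$ at the drag epoch. With $x=1+z$, put

$$u=\frac{c}{Hr_d},\qquad \xi=\int_0^z u\,dz,\qquad D=\frac{D_M}{r_d}=S_\kappa(\xi),\qquad V=(zD^2u)^{1/3}. \tag{2}$$

Here $\kappa=\Omega_k(H_0r_d/c)^2$ and $S_\kappa(\xi)=\sinh(\sqrt\kappa\,\xi)/\sqrt\kappa$, continued as usual to $\kappa\le0$. A hat denotes a measured value.

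The BAO data are in Table I. The galaxy and quasar points are from Ref. [3]. The point at $z=2.33$ is from Ref. [4], with the correlation coefficient quoted in Ref. [16].

**Table I.** BAO data. Different redshifts are independent. For $i\ge1$, $V$ is derived from $D$ and $u$.

| $i$ | $z_i$ | $\hat D$ | $\hat u$ | correlation | $\hat V$ |
|---|---|---|---|---|---|
| – | 0.295 | – | – | – | 7.942 ± 0.075 |
| 1 | 0.510 | 13.588 ± 0.167 | 21.863 ± 0.425 | −0.459 | 12.720 ± 0.099 |
| 2 | 0.706 | 17.351 ± 0.177 | 19.455 ± 0.330 | −0.404 | 16.050 ± 0.110 |
| 3 | 0.934 | 21.576 ± 0.152 | 17.641 ± 0.193 | −0.416 | 19.721 ± 0.091 |
| 4 | 1.321 | 27.601 ± 0.318 | 14.176 ± 0.221 | −0.434 | 24.252 ± 0.174 |
| 5 | 1.484 | 30.512 ± 0.760 | 12.817 ± 0.516 | −0.500 | – |
| 6 | 2.330 | 39.32 ± 0.33 | 8.600 ± 0.066 | +0.225 | – |

The CMB supplies the distance $D_7$ to the drag epoch $z_7=1060$ and the matter density. We express the latter through

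$$A=\sqrt{\frac{0.3}{\Omega_m^0}}\;\frac{c}{H_0r_d}$$

and adopt

$$\hat D_7=94.304\pm0.028,\qquad \hat A=29.55\pm0.085. \tag{3}$$

The first value is from Ref. [10]. It is found there to be nearly uncorrelated with the matter-density calibration, so we treat the two values as independent.

The second value follows from $\omega_b=0.02223\pm0.00015$ and $\omega_c=0.1192\pm0.0013$, with correlation about $-0.6$. These were obtained almost independently of late-time physics [17,3]. We add $\omega_\nu=0.00064$ to $\omega_m$ and use the relation [3]

$$r_d=147.05\ \mathrm{Mpc}\left(\frac{\omega_b}{0.02236}\right)^{-0.13}\left(\frac{\omega_m}{0.1432}\right)^{-0.23}\left(\frac{N_{\rm eff}}{3.04}\right)^{-0.1}.$$

For $N_{\rm eff}=3.044$ it gives $r_d=147.41\pm0.25$ Mpc.

Throughout the paper,

$$\chi^2=(\mathbf y-\hat{\mathbf y})^TC^{-1}(\mathbf y-\hat{\mathbf y}), \tag{4}$$

where $\mathbf y$ consists of $V(0.295)$, the six pairs $(D_i,u_i)$, $D_7$ and $A$.

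## III. Models

We consider an expanding Friedmann universe with matter, radiation and non-interacting dark energy. Physics before recombination is standard. As in Ref. [5], the present ratio of radiation to matter is fixed at $X_r=2.9656\cdot10^{-4}$. The Friedmann equation is

$$u^{-2}=\frac{g(z)}{A^2}+\kappa x^2+\rho(z),\qquad g=0.3\,(x^3+X_rx^4), \tag{5}$$

where $\rho$ is the rescaled dark energy density. We write $\Omega=\kappa A^2=0.3\,\Omega_k/\Omega_m^0$. In a closed universe we assume that $D$ still increases at all $z\le2.33$.

Choose a function $w_-(z)$ and put

$$f(z)=\exp\int_0^z\frac{3(1+w_-)}{x}\,dz.$$

By the continuity equation, $p_x\ge w_-\rho_x$ is equivalent to the condition

$$\rho/f\ \text{ is nondecreasing in } z. \tag{6}$$

We denote this class by $\mathcal C_f$. We allow jumps of $\rho$, which are limits of short episodes of large pressure, and we do not restrict its sign. The non-phantom class is $\mathcal C_1$, with $w_-=-1$. It contains every minimally coupled canonical quintessence model, with any potential and any number of fields.

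The flat $\Lambda$CDM model with $\Omega_m^0\simeq0.3$ has $u=A/E$, where $E^2=g+0.7$. We need three of its integrals:

$$I=\int_0^z\frac{dz}{E},\qquad J=\int_0^z\frac{dz}{E^3},\qquad K=\int_0^z\frac{x^2\,dz}{E^3}.$$

For $X_r=0$ they are

$$I=P(0)-P(z),\qquad J=\frac{x/E-1+I/2}{1.05},\qquad K=\frac{20}{9}\Big(1-\frac1E\Big),$$

where $P=(2x/E)\,{}_2F_1(\tfrac12,1;\tfrac76;0.7/E^2)$. Table II includes radiation to first order in $X_r$. The exception is the part of $I$ at $z>2.33$, which is the exact matter–radiation integral $1.87346$ plus the vacuum correction $-0.00879$.

**Table II.** Reference functions, to about one unit in the last digit.

| $z$ | $1/E$ | $I$ | $1/E^3$ | $J$ | $K$ |
|---|---|---|---|---|---|
| 0.295 | 0.86010 | 0.27457 | 0.63627 | 0.23922 | 0.3107 |
| 0.510 | 0.75955 | 0.44857 | 0.43820 | 0.35361 | 0.5340 |
| 0.706 | 0.67569 | 0.58908 | 0.30849 | 0.42607 | 0.7202 |
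| 0.934 | 0.59014 | 0.73313 | 0.20552 | 0.48383 | 0.9102 |
| 1.321 | 0.47386 | 0.93791 | 0.10640 | 0.54186 | 1.1684 |
| 1.484 | 0.43431 | 1.01186 | 0.08192 | 0.55711 | 1.2562 |
| 2.330 | 0.29125 | 1.31261 | 0.02471 | 0.59666 | 1.5737 |
| 1060 | – | 3.17727 | – | 0.62116 | 2.218 |

A general $\Lambda$CDM model has $A^2u^{-2}=E^2+\varepsilon+\Omega x^2$ with constant $\varepsilon$. To first order in $\varepsilon$ and $\Omega$,

$$\frac uA=\frac1E-\frac{\varepsilon+\Omega x^2}{2E^3},\qquad \frac DA=I-\frac\varepsilon2J-\frac\Omega2\Big(K-\frac{I^3}{3}\Big). \tag{7}$$

We use Eq. (7) only for particular $\Lambda$CDM models with $|\varepsilon|\le0.01$ and $|\Omega|<0.003$. For these its relative error is below $10^{-4}$. The inequalities for general dark energy involve no expansion.

## IV. Results

We begin with the distances that a class can produce. Fix $A$ and $\kappa$, and put $G=g/A^2+\kappa x^2$. For any redshifts $0=z_0<z_1<\dots<z_n$ and positive numbers $u_i$, define

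$$R_i=\frac{u_i^{-2}-G(z_i)}{f(z_i)},\qquad \ell_i(R)=\int_{z_{i-1}}^{z_i}\frac{dz}{\sqrt{G+Rf}}.$$

**Theorem 1.** *Let $G/f$ be nondecreasing. (For $f=1$ this holds when $\Omega\ge-0.45$.) Numbers $u_i>0$ and $\xi_i$, with $\xi_0=0$, come from a model in $\mathcal C_f$ if and only if*

$$R_{i-1}\le R_i,\qquad \ell_i(R_i)\le\xi_i-\xi_{i-1}\le\ell_i(R_{i-1}),\qquad i=1,\dots,n. \tag{8}$$

*The model can be chosen with $\rho/f$ constant between the $z_i$. The set (8) is convex. For $\kappa=0$ the attainable vectors $(u_i,\xi_i,A)$, with $A$ free, form a convex cone.*

*Proof.* By (6), $R_{i-1}\le\rho/f\le R_i$ on the $i$th interval. Also $G+R_{i-1}f>0$ there, because $G/f$ is nondecreasing. This gives (8).

Conversely, suppose that (8) holds. By continuity there is $R_i^*\in[R_{i-1},R_i]$ with $\ell_i(R_i^*)=\xi_i-\xi_{i-1}$. Take $\rho=R_i^*f$ inside each interval and $\rho=R_if$ at $z_i$. This model satisfies (6) and has the required distances.

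For convexity, rewrite (6) as follows: for all $z<z'$,

$$u(z')\le\big[s\,u(z)^{-2}+t\big]^{-1/2},\qquad s=\frac{f(z')}{f(z)},\quad t=G(z')-sG(z)\ge0.$$

The function $(sU^{-2}+tW^{-2})^{-1/2}$ is a multiple of a weighted power mean with exponent $-2$. It is therefore concave and homogeneous of degree one in $(U,W)$. Setting $W=1$ shows that the admissible functions $u$ form a convex set. For $\kappa=0$ we have $t\propto A^{-2}$, so the pairs $(u,A)$ form a convex cone. Finally, $u_i$ and $\xi_i$ are linear in $u$. ∎

Thus the search over all EoS reduces exactly to a finite-dimensional problem. In flat space a Gaussian fit to $D$, $u$ and $A$ has no false local minima.

Convexity also suggests that linear inequalities can separate the whole class from the data. To construct them, we return to the redshifts $z_1,\dots,z_7$ of Section II. For weights $\alpha_i,\beta_i$ with $\beta_7=0$, define

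$$L=\sum_i\alpha_i(D_i-AI_i)+\sum_i\beta_i\Big(u_i-\frac A{E_i}\Big), \tag{9}$$

$$\Psi(z)=\sum_i\alpha_iJ\big(\min(z,z_i)\big)+\sum_{z_i\le z}\frac{\beta_i}{E_i^3}. \tag{10}$$

Let $L_\xi$ be the expression (9) with $\xi_i$ in place of $D_i$. Put

$$\eta=\frac{2\Omega x}{g'},\qquad \varphi(\eta)=1-\frac1{\sqrt{1+\eta}}=\frac{\eta}{1+\eta+\sqrt{1+\eta}}.$$

**Lemma.** *Suppose that $\Psi\le0$ and $\Psi(z_7)=0$. Then every non-phantom model with $\eta>-1$ satisfies*

$$L_\xi\le-A\int_0^{z_7}|\Psi|\,g'\,\varphi(\eta)\,dz. \tag{11}$$

*In particular, $L\le0$ for every flat non-phantom model.*

*Proof.* Equations (5) and (6) give $u'\le-u^3g'(1+\eta)/(2A^2)$. Put $v=Eu/A$ and $q=E^3u-AE^2$. Since $(E^2)'=g'$,

$$q'\le Ag'\Big[\tfrac32v-\tfrac12(1+\eta)v^3-1\Big]\le-Ag'\varphi(\eta).$$

The second inequality holds because the bracket is largest at $v=(1+\eta)^{-1/2}$. Jumps or other singular growth of $\rho$ only decrease $q$. Hence

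$$\tilde q=q+A\int_0^zg'\varphi(\eta)\,dz$$

is nonincreasing.

We have $u-A/E=q/E^3$, so $L_\xi=\int q\,d\Psi$. The signed measure $d\Psi$ has total mass zero and gives nonpositive mass to every interval starting at $z=0$. Each set $\{\tilde q>t\}$ is such an interval, and integration over $t$ gives $\int\tilde q\,d\Psi\le0$. Integrating the remaining term by parts yields (11). ∎

The inequality $L\le0$ is linear in the observables, yet it holds for arbitrarily large departures from $\Lambda$CDM.

**Theorem 2.** *For the data of Section II, every non-phantom model satisfies*

$$\chi^2>15.1\quad\text{if }\Omega_k\le0,\qquad\qquad \chi^2>11.5\quad\text{if }\Omega_k>0. \tag{12}$$

*Proof.* We use the two sets of weights in Table III. They were suggested by a least-squares fit with a step in $\rho$, but only the properties checked below matter.

In both sets $\sum\alpha_i=0$, so $\Psi=0$ for $z<z_1$. The weight $\beta_1$ is defined by $\Psi(z_7)=0$ and is shown rounded. The other weights are exact. Between nodes $\Psi$ is monotone, so the listed one-sided values prove that $\Psi\le0$.

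**Table III.** Residuals $\Delta D=\hat D-\hat AI$ and $\Delta u=\hat u-\hat A/E$, weights, limits $\Psi_\mp$ of $\Psi$ just below and above $z_i$, and contributions $\sigma_i^2$ to the variance of $L$.

(a) Weights for $\kappa\le0$:

| $i$ | $\Delta D$ | $\Delta u$ | $\alpha_i$ | $\beta_i$ | $\Psi_-$ | $\Psi_+$ | $\sigma_i^2$ |
|---|---|---|---|---|---|---|---|
| 1 | 0.333 | −0.582 | 4.5 | −1.747 | 0 | −0.766 | 1.629 |
| 2 | −0.056 | −0.512 | −10.8 | −6.3 | −1.092 | −3.035 | 4.765 |
| 3 | −0.088 | 0.202 | −6.9 | 4.0 | −2.671 | −1.849 | 2.370 |
| 4 | −0.114 | 0.174 | −1.6 | 2.4 | −1.083 | −0.828 | 0.774 |
| 5 | 0.612 | −0.017 | 1.1 | 0.7 | −0.602 | −0.545 | 0.527 |
| 6 | 0.532 | −0.006 | 4.1 | −9.4 | −0.003 | −0.235 | 1.838 |
| 7 | 0.416 | – | 9.6 | 0 | 0 | – | 0.072 |

(b) Weights for $\kappa>0$, with $\alpha_7=0$:

| $i$ | $\alpha_i$ | $\beta_i$ | $\Psi_-$ | $\Psi_+$ | $\sigma_i^2$ |
|---|---|---|---|---|---|
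| 1 | 6.4 | −1.050 | 0 | −0.460 | 1.779 |
| 2 | −8.8 | −5.4 | −0.924 | −2.590 | 3.359 |
| 3 | −3.2 | 6.5 | −2.451 | −1.115 | 2.318 |
| 4 | −0.3 | 4.1 | −0.790 | −0.354 | 0.905 |
| 5 | 1.3 | 1.0 | −0.264 | −0.182 | 0.733 |
| 6 | 4.6 | 0 | 0 | 0 | 2.304 |

Write $L=\boldsymbol\lambda\cdot\mathbf y$, $\hat L=\boldsymbol\lambda\cdot\hat{\mathbf y}$ and $\sigma_L^2=\boldsymbol\lambda^TC\boldsymbol\lambda$. We also need

$$M=\int_0^{z_7}2x|\Psi|\,dz=\int x^2\,d\Psi=\sum_i\Big(\alpha_iK_i+\frac{\beta_ix_i^2}{E_i^3}\Big).$$

Tables I–III give:

| set | coefficient of $A$ in $L$ | $\hat L$ | $\sigma_L^2$ | $\hat L^2/\sigma_L^2$ | $M$ |
|---|---|---|---|---|---|
| (a) | −21.57 | 15.25 | 15.34 | 15.17 | 10.43 |
| (b) | −4.18 | 11.57 | 11.52 | 11.61 | 4.64 |

The margins in (12) cover the rounding. It remains to prove that $\chi^2\ge\hat L^2/\sigma_L^2$.

We may assume $\chi^2<16$. Then each component of $\mathbf y$ lies within four standard deviations of its measured value, and in particular $29.21<A<29.89$. Note also that $|\eta|\le1.48\,|\Omega|$ for $z\ge z_1$.

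*Flat case.* The Lemma with set (a) gives $L\le0$. By the Cauchy–Schwarz inequality,

$$\hat L\le\hat L-L\le\sigma_L\sqrt{\chi^2}. \tag{13}$$

*Closed case.* Since $94.19<D_7\le|\kappa|^{-1/2}$, we have $|\Omega|<0.101$. Hence $\eta>-1$ everywhere, and for $z\ge z_1$ we have $|\eta|<0.15$ and $|\varphi|\le0.6|\eta|$. The Lemma with set (a) gives

$$L_\xi\le0.6\,|\kappa|A^3M<1.7\cdot10^5\,|\kappa|.$$

The series for the arcsine gives $\xi_i-D_i\ge|\kappa|D_i^3/6$ for all $i$. The negative weights $\alpha_i$ occur at $i=2,3,4$ and sum to $-19.3$. At these points $D_i<29$ and $|\kappa|D_i^2<0.1$, so $\xi_i-D_i\le|\kappa|D_i^3/5$. Therefore

$$L=L_\xi-\sum_i\alpha_i(\xi_i-D_i)\le|\kappa|\Big(1.7\cdot10^5+\frac{19.3\cdot29^3}{5}-\frac{9.6\cdot94^3}{6}\Big)<0,$$

and (13) applies again.

*Open case.* We use set (b). The condition $\rho(z_6)\ge\rho(z_1)$ reads

$$\Omega\,(x_6^2-x_1^2)\le A^2(u_6^{-2}-u_1^{-2})-(g_6-g_1).$$

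Here $x_6^2-x_1^2=8.809$, $g_6-g_1=10.055$, $u_6>8.336$ and $u_1<23.563$. It follows that $\Omega<0.14$. For $z\ge z_1$ we then have $\eta<0.21$ and $\varphi\ge0.43\,\eta$, so

$$L_\xi\le-0.43\,\kappa A^3M<-4.9\cdot10^4\,\kappa. \tag{14}$$

Put $\hat\xi_i=S_\kappa^{-1}(\hat D_i)$, so that $\hat D_i-\hat\xi_i=\int_0^{\hat D_i}\varphi(\kappa D^2)\,dD$. The sums $B_j=\sum_{i>j}\alpha_i$ equal $-6.4,\ 2.4,\ 5.6,\ 5.9,\ 4.6$ for $j=1,\dots,5$. Since $0\le\varphi(t)\le t/2$ for $t\ge0$,

$$\sum_i\alpha_i(\hat D_i-\hat\xi_i)\le\frac\kappa6\sum_{j=2}^5B_j\big(\hat D_{j+1}^3-\hat D_j^3\big)<4.5\cdot10^4\,\kappa. \tag{15}$$

By the mean value theorem, $\hat\xi_i-\xi_i=\theta_i(\hat D_i-D_i)$ with $0<\theta_i\le1$. Let $\boldsymbol\lambda_\theta$ be $\boldsymbol\lambda$ with the coefficient of each $D_i$ multiplied by $\theta_i$. Equations (14) and (15) give

$$\boldsymbol\lambda_\theta\cdot(\hat{\mathbf y}-\mathbf y)=\hat L-\sum_i\alpha_i(\hat D_i-\hat\xi_i)-L_\xi\ge\hat L.$$

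The contribution of each redshift to $\boldsymbol\lambda_\theta^TC\boldsymbol\lambda_\theta$ is convex in $\theta_i$. At $\theta_i=0$ these contributions are $0.20,\ 3.18,\ 1.57,\ 0.82,\ 0.27,\ 0$. Each is below its value $\sigma_i^2$ at $\theta_i=1$. Hence $\boldsymbol\lambda_\theta^TC\boldsymbol\lambda_\theta\le\sigma_L^2$, and the Cauchy–Schwarz inequality completes the proof. ∎

We compare (12) with two explicit $\Lambda$CDM models. The terms below correspond to the seven BAO redshifts, $D_7$ and $A$.

The flat model with $A=29.68$ and $\varepsilon=0$ gives

$$\chi^2=0.00+3.61+5.93+1.48+0.59+0.44+2.09+0.01+2.34\simeq16.5.$$

The model with $A=29.55$, $\varepsilon=-0.01$ and $\Omega=0.0026$ gives, by Eq. (7),

$$\chi^2=0.06+3.69+4.15+1.30+0.69+0.72+2.18+0.00+0.00\simeq12.8.$$

**No non-phantom EoS therefore lowers $\min\chi^2$ by more than 1.4 relative to $\Lambda$CDM, whether curvature is zero or free in both models.** Table IV shows the consequence for the Akaike criterion $\mathrm{AIC}=\min\chi^2+2N_p$, where $N_p$ is the number of fitted parameters.

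**Table IV.** $\Lambda$CDM and all non-phantom models with at least one more parameter.

| Dark energy | Curvature | $N_p$ | $\min\chi^2$ | AIC |
|---|---|---|---|---|
| $\Lambda$ | zero | 2 | ≤ 16.5 | ≤ 20.5 |
| any non-phantom | zero | ≥ 3 | > 15.1 | > 21.1 |
| $\Lambda$ | free | 3 | ≤ 12.9 | ≤ 18.9 |
| any non-phantom | free | ≥ 4 | > 11.5 | > 19.5 |

We now turn to the Hubble constant, for a general class $\mathcal C_f$. A bar denotes a model on the boundary $w=w_-$, so that $\bar\rho\propto f$. We assume $\bar D'>0$ on $[0,z_7]$ and define

$$F=\frac{\bar D}{\bar D'},\qquad \Gamma=\frac{x^2-F^2}{f},\qquad T=F\bar u=\frac{\bar D}{\sqrt{1+\bar\kappa\bar D^2}},\qquad \tau=\frac1{\bar\xi_7}\int_0^{\bar\xi_7}T^2\,d\bar\xi.$$

Fix $0<z_L<z_P\le2.33$. Let $Y$ be any strictly increasing function of the values of $D$ and $u$ at finitely many redshifts in $[z_L,z_P]$.

**Theorem 3.** *Suppose that the barred model satisfies two conditions:*

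*(i) $\Gamma$ is nondecreasing on $[0,z_L]$, and $\Gamma\ge\Gamma(z_L)$ on $[z_L,z_P]$;*

*(ii) $(x^2-f)\,\bar u^2\le\tau$ on $[0,z_7]$.*

*Then every model in $\mathcal C_f$, of any curvature, with $A=\bar A$, $Y\ge\bar Y$ and $D_7\ge\bar D_7$ satisfies*

$$D(z)\ge\bar D(z)\quad\text{for }0\le z\le z_L. \tag{16}$$

*In particular, $H_0\le\bar H_0$ at equal $r_d$. The barred model itself attains these bounds.*

*Proof.* Put $\delta=\kappa-\bar\kappa$. Since $1+\kappa D_7^2\ge0$ and $D_7\ge\bar D_7$, we have $1+\kappa\bar D^2>0$ for $z<z_7$. We can therefore define

$$\tilde\xi=S_\kappa^{-1}(\bar D),\qquad \tilde u=\tilde\xi'.$$

This expansion history reproduces $\bar D$ at curvature $\kappa$. It satisfies

$$\tilde u^{-2}=\frac{1+\kappa\bar D^2}{\bar D'^2}=\bar u^{-2}+\delta F^2,\qquad u^{-2}-\tilde u^{-2}=f\,(Q+\delta\,\Gamma), \tag{17}$$

where $Q=(\rho-\bar\rho)/f$ is nondecreasing.

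Suppose that $D(\zeta)<\bar D(\zeta)$ for some $\zeta\le z_L$. Then $\xi(\zeta)<\tilde\xi(\zeta)$. Hence $u<\tilde u$ at some $z'\le\zeta$, which means

$$Q(z')+\delta\,\Gamma(z')>0. \tag{18}$$

Let first $\delta\ge0$. By (i) and the monotonicity of $Q$, inequality (18) persists on $[\zeta,z_P]$. On this interval $u<\tilde u\le\bar u$, so $\xi<\tilde\xi$ and $D<\bar D$. This contradicts $Y\ge\bar Y$.

Let now $\delta<0$. Since $\Gamma(z')\ge\Gamma(0)=1$, inequality (18) gives $Q>|\delta|$ for $z\ge\zeta$. For these redshifts, condition (ii) gives

$$u^{-2}=\bar u^{-2}+fQ-|\delta|x^2>\bar u^{-2}-|\delta|(x^2-f)\ge\bar u^{-2}(1-|\delta|\tau).$$

On the other hand, Eq. (17) gives $\tilde u=\bar u\,(1-|\delta|T^2)^{-1/2}$. In particular $|\delta|T^2<1$ for $z<z_7$, so $|\delta|\tau<1$.

The function $T$ increases. The mean of $T^2$ over $[\zeta,z_7]$ with weight $d\bar\xi$ is therefore at least $\tau$. By Jensen's inequality,

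$$\int_\zeta^{z_7}\tilde u\,dz\ge\frac1{\sqrt{1-|\delta|\tau}}\int_\zeta^{z_7}\bar u\,dz>\int_\zeta^{z_7}u\,dz.$$

Thus $\xi_7<\tilde\xi_7$. As $S_\kappa$ increases on $[0,\tilde\xi_7]$, we get $D_7<\bar D_7$, again a contradiction.

This proves (16). Dividing it by $z$ and letting $z\to0$ gives $H_0\le\bar H_0$. ∎

We apply the theorem with $f=1$, $z_L=0.15$ and $z_P=1.321$. For a given non-phantom model, the barred model is the non-flat $\Lambda$CDM model with the same $A$, $Y$ and $D_7$. Then $\bar H_0$ is a function of observables alone, and we can estimate it.

We take the five values of $V$ in Table I and put

$$Y=\sum_j\frac{p_jV_j}{(z_jI_j^2/E_j)^{1/3}},\qquad p=(0.13,\ 0.17,\ 0.20,\ 0.37,\ 0.13).$$

The measured ratios are $29.696$, $29.778$, $29.231$, $29.583$ and $29.589$, so $\hat Y=29.561\pm0.088$. By Eq. (7), the conditions $\bar Y=\hat Y$ and $\bar D_7=\hat D_7$ at $A=\hat A$ become

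$$0.622\,\varepsilon+1.145\,\Omega=-0.00076,\qquad 0.621\,\varepsilon-8.47\,\Omega=-0.02813.$$

Their solution is $\varepsilon=-0.0065$, $\Omega=0.0028$.

To check (i), put $h=1/\bar u$. This function is convex, being the Euclidean norm of a vector of nonnegative convex functions. From $F=hT$ and $T'=(1-\bar\kappa T^2)/h$ we obtain

$$F'=1+T(h'-\bar\kappa T),\qquad F''=h''T+T'(h'-2\bar\kappa T).$$

On $[0,z_P]$ we have $Ah'>0.4$ and $2A\bar\kappa T<0.01$. Hence $F'\ge1$, $F''\ge0$ and $\Gamma''=2-2F'^2-2FF''\le0$. Moreover, $\Gamma(z_P)=1.47$, while $\Gamma(z_L)\le1.15^2<1.33$. Together with concavity this gives (i).

To check (ii), note that $x^2-1<0.3x^3+0.69$ for $x\ge1$, so $(x^2-1)\bar u^2<A^2$. Also $T^2\ge\bar\xi^2/1.03$ and $\bar\xi_7>3.17A$, so $\tau>3A^2$. Both conditions have margins much larger than the changes allowed by the measurement errors.

Finally,

$$\bar H_0=\frac{c}{r_dA}\sqrt{E^2(0)+\varepsilon+\Omega}.$$

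Its dependence on the inputs is

$$d\ln\bar H_0=-1.52\,d\ln Y+0.80\,d\ln A-0.28\,d\ln D_7-d\ln r_d.$$

Adding the four errors in quadrature gives $0.54\%$. This is conservative, because $A$ and $r_d$ are positively correlated. For every non-phantom EoS and every curvature we obtain

$$H_0\le\bar H_0,\qquad \bar H_0=68.7\pm0.4\ \ \mathrm{km\,s^{-1}\,Mpc^{-1}}. \tag{19}$$

## V. Discussion

For non-phantom dark energy and the data of Section II, the search for a better EoS has a definite answer. Whatever formula is chosen, its gain in $\chi^2$ does not pay for one additional parameter. This covers the best-fit EoS of Ref. [5], the whole non-phantom part of the family (1), and all canonical quintessence. It turns the observation of Ref. [9] into a quantitative bound, with the matter density and curvature free. The full freedom of a non-phantom EoS gains at most $1.4$, whereas curvature alone gains more than $2$.

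The upper limit (19) lies more than $5\sigma$ below the local measurement [2]. The small change of $H_0$ found in Ref. [5] was therefore not a defect of their formulas: no non-phantom formula can remove the tension. The proof shows why curvature does not help. A model with larger $H_0$ that is more open than the barred one has too small BAO distances. If it is more closed, its CMB distance is too small.

Distance ladders measure calibrated distances at finite redshift, not $H(0)$ itself [18]. Inequality (16) addresses this form of the tension too, since it bounds every luminosity distance up to $z=0.15$. Theorem 3 also applies to a phantom lower limit $w_-<-1$ whenever conditions (i) and (ii) hold. The largest $H_0$ is then that of the single model $w=w_-$.

These results have three limitations:

- They assume non-interacting dark energy and standard physics before recombination.
- The numbers refer to the compressed Gaussian likelihood (4), with fixed $X_r$. A full CMB likelihood would shift them. The constants in (12) are not claimed to be optimal, since our weights ignore the point at $z=0.295$.
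- Theorem 2 does not include supernovae. It does not exclude a preference for evolving non-phantom dark energy that appears when they are added. Theorem 3 is an implication between distances, so it remains true whatever data are added.

The flat-space inequality $L\le0$ depends only on the redshifts, not on the measured values. It can be applied unchanged to future measurements at the same redshifts, and the Lemma gives a finite test for new weights at other redshifts.
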